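\documentclass[reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\CW}{\mathcal W}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\depth}{depth}

\newtheorem*{conj}{Lookup Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Lookup Conjecture and Quantum Bruhat Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schubert variety, rational smoothness, affine Weyl group, quantum Bruhat graph, Demazure product}
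\subjclass[2020]{14M15, 20F55, 20G44}

\begin{abstract}
The Lookup Conjecture of Boe and Graham predicts that rational smoothness of a Schubert variety at a torus fixed point can be decided by counting invariant curves at that point and at its upper neighbours in the Bruhat graph. We prove it for all finite Weyl groups and for all simply laced affine Weyl groups. We also determine the rationally smooth locus of an affine Schubert variety $X_w$ of any untwisted type in terms of the quantum Bruhat graph, provided that the depth of the translation part of $w$ exceeds a bound linear in the rank. Outside type $G_2$, the answer is a lookup criterion in that finite graph.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\CW$ be the Weyl group of a complex Kac--Moody group, and let $X_w$ be the Schubert variety of $w\in\CW$ in the full flag variety. For $x\le w$, the variety $X_w$ is rationally smooth at $x$ exactly when the Kazhdan--Lusztig polynomial $P_{x,w}$ equals $1$. Put
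\[
E_w(x)=\{\b\text{ a positive real root}: s_\b x\le w\},\qquad q^w_x=|E_w(x)|-\ell(w).
\]
Deodhar's inequality says that $q_x^w\ge0$. By the Carrell--Peterson criterion \cite{Ca94}, $X_w$ is rationally smooth at $x$ if and only if $q^w_z=0$ for every $z$ in the Bruhat interval $[x,w]$.

This interval can be exponentially large in the rank. In \cite{BG03}, Boe and Graham proposed that only a small part of it matters. Write $x\to y$ if $y=s_\b x>x$ for some $\b$. We say that $x$ \emph{passes the lookup test} for $w$ if $q^w_x=0$ and $q^w_y=0$ whenever $x\to y\le w$. The test involves only $\ell(w)-\ell(x)+1$ elements.

\begin{conj}
If $x$ passes the lookup test for $w$, then $X_w$ is rationally smooth at $x$.
\end{conj}

In type $A$ the condition $q_x^w=0$ is already sufficient \cite{De85}, but this fails in type $B_3$. Evidence for the conjecture beyond type $A$ is given in \cite{BG03}. Graham and Li \cite{GL} prove it for spiral Schubert varieties of type $\widetilde A_2$. Boe and Graham \cite{BG24} complete the proof in type $\widetilde A_2$ by computing all rationally smooth loci in that type. To our knowledge, the conjecture has remained open for general finite Weyl groups, and no comparable description of the rationally smooth locus is known for affine flag varieties of higher rank.

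A natural tool for the affine case is the quantum Bruhat graph. By work of Lam and Shimozono \cite{LS10} and Mili\'cevi\'c \cite{Mi21}, it governs the Bruhat order among superregular elements. Sadhukhan \cite{Sa21} introduced a way to reach elements that are not superregular: one multiplies by a large translation, controls the effect on the Bruhat order by Demazure products, and then appeals to the superregular case. He used this to compute generic Newton points under a linear depth hypothesis. Here we apply that method to the singularities of Schubert varieties.

\subsection{Main results}
\subsubsection{} Our first result settles the conjecture for every semisimple group.

\begin{thmA}
The Lookup Conjecture holds for all finite Weyl groups, and for the affine Weyl groups of types $\widetilde A_n$, $\widetilde D_n$ and $\widetilde E_n$.
\end{thmA}

We deduce this from Theorem \ref{reduction}, which reduces the conjecture for any Kac--Moody group to root subsystems spanning a space of dimension three. The affine case uses the result of \cite{BG24} for $\widetilde A_2$.

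\subsubsection{} Let $\Phi$ be an irreducible finite root system with Weyl group $W$ and longest element $w_0$. For $a,b\in W$ and a coweight $\mu$, consider the element
\[
[a,\mu,b]=a\,t^\mu\, b^{-1}w_0
\]
of the extended affine Weyl group $\tW$. Every element of $\tW$ comes from a \emph{standard} triple $(a,\mu,b)$; see \S\ref{sec:affine}. The \emph{depth} of a coweight is its smallest pairing with a simple root. Let $\wt(a,b)$ and $d(a,b)$ be the weight and the length of a shortest path from $a$ to $b$ in the quantum Bruhat graph. Let $\kappa$ be the largest coefficient of a simple coroot occurring in $\wt(w_0,1)$ or in a positive coroot, and set $\Xi=6\kappa+6$. This number grows linearly with the rank \cite[Section 5]{Sa21}.

\begin{thmB}
Let $w=[u,\l,v]$ with $\depth(\l)\ge\Xi$.
\begin{enumerate}
\item Let $(a,\mu,b)$ be standard with $[a,\mu,b]\le w$, and let $\nu$ be a dominant coweight. Then $X_w$ is rationally smooth at $[a,\mu,b]$ if and only if $X_{[u,\l+\nu,v]}$ is rationally smooth at $[a,\mu+\nu,b]$.
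\item Every maximal point at which $X_w$ is not rationally smooth has the form $[a,\l-\wt(a,u)-\g,v]$ or $[u,\l-\wt(b,v)-\g,b]$, where $0\le\g\le\a^\vee$ for some $\a\in\Phi^+$.
\end{enumerate}
\end{thmB}

No regularity is required of $\mu$, and $\mu$ may be arbitrarily far from $\l$. Proposition \ref{global} describes the rationally smooth locus explicitly.

\subsubsection{} Combining the two methods gives a local form of this description. Put $\chi(\b)=1$ for a negative root $\b$ and $\chi(\b)=0$ for a positive one. For $u,a\in W$, $\a\in\Phi^+$ and $\g\ge 0$ in the coroot lattice, define
\begin{align*}
c_u(a,\a)&=\wt(as_\a,u)+\chi(a\a)\a^\vee-\wt(a,u),\\
p_u(a,\g)&=\#\{(\a,m)\in\Phi^+\times\mathbb Z_{\ge0}:c_u(a,\a)+m\a^\vee\le\g\}-d(a,u)-\<\rho,\g\>.
\end{align*}
Call $(a,\g)$ \emph{good for $u$} if $p_u(a,\g)=0$ and $p_u(as_\a,\g-c_u(a,\a))=0$ for every $\a\in\Phi^+$ with $c_u(a,\a)\le\g$.

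\begin{thmC}
Suppose that $\Phi$ is not of type $G_2$. Let $w=[u,\l,v]$ with $\depth(\l)\ge\Xi$, and let $(a,\mu,b)$ be standard with $[a,\mu,b]\le w$. Put $\g=\l-\mu-\wt(a,u)-\wt(b,v)$. Then $X_w$ is rationally smooth at $[a,\mu,b]$ if and only if $(a,\g)$ is good for $u$ and $(b,\g)$ is good for $v$.
\end{thmC}

\subsection{Strategy}
For Theorem A we study fixed loci of subtori, as in \cite{Br99} and \cite{BB03}. If $q^w_x=0$, then near $x$ each of them is cut out by part of a system of parameters. It is therefore equidimensional and connected in codimension one. A comparison of equivariant multiplicities shows that two rationally smooth components meeting in a divisor are already distinguished by their curves at $x$ or at a neighbour of $x$. So the lookup test forces the fixed loci of rank three to be irreducible, and this passes the test from $x$ to its neighbours.

The finite map used here goes back to Carrell and Peterson \cite{Ca94} and Brion \cite{Br99}, and Carrell and Kuttler \cite{CK03} exploit the Cohen--Macaulay property in a related way. Our comparison of components is in the spirit of a theorem of Gilboa and Lapid \cite{GiLa21}, by which a smooth permutation is determined by the transpositions and $3$-cycles below it.

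\smallskip
For Theorem B we follow the translation method of \cite{Sa21}. Multiplication by a large translation, adapted to $x$, turns the relation $x\le w$ into a relation between superregular elements. This bounds $q_x^w$ by its superregular value $p_u(a,\g)+p_v(b,\g)$. The bound need not be attained. However, when it is positive, we find a point between $x$ and $w$ where it is both positive and attained.

\smallskip
For Theorem C, Theorem B lets us make $\l$ as deep as we wish while $\ell(w)-\ell(x)$ stays fixed. The reduction to rank three then leaves only superregular intervals of type $\widetilde B_2$. We read these off from the quantum Bruhat graph of type $B_2$.

\section{Preliminary}
\subsection{Schubert varieties}\label{sec:schubert}
Let $T\subset B$ be the standard torus and Borel subgroup of a Kac--Moody group with Weyl group $\CW$, the simple roots being linearly independent. All roots considered are real. We identify $z\in\CW$ with a $T$-fixed point, and write $C_z$ for its $B$-orbit. The \emph{Bruhat graph} has the edges $x\to s_\b x$, labelled by $\b>0$. The $T$-stable curves in $X_w$ correspond to the edges inside $[1,w]$, so those through $x$ are indexed by $E_w(x)$. The variety $X_w$ is Cohen--Macaulay, and each fixed point has a $T$-stable affine neighbourhood which some cocharacter contracts to that point. For these facts, and for Deodhar's inequality and the Carrell--Peterson criterion in this generality, see \cite[Chapters VII, VIII, XI, XII]{Ku02}.

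For $y\le u$, the equivariant multiplicity $e^u_y$ of $X_u$ at $y$ is a nonzero homogeneous rational function of degree $-\ell(u)$ in the simple roots. We use two standard properties; see \cite[Section 4]{Br97} and \cite[Chapters XI, XII]{Ku02}.
\begin{itemize}
\item[(M1)] The product $e^u_y\prod_{\b\in E_u(y)}\b$ is a polynomial. In particular, it is a nonzero constant if $q^u_y=0$.
\item[(M2)] If $y\le u$ and $s_\b y\le u$, then $e^u_y+e^u_{s_\b y}$ has no pole along $\b$.
\end{itemize}

\subsection{Reflection subgroups}
Let $\Pi$ be a rational vector space spanned by roots, and let $\CW_\Pi$ be generated by the $s_\b$ with $\b\in\Pi$. It is a Coxeter group, and these $s_\b$ are all its reflections. By a theorem of Dyer \cite{Dy91}, each coset $\CW_\Pi x$ has a unique shortest element $x_0$, and $g\mapsto gx_0$ is a label preserving isomorphism from the Bruhat graph of $\CW_\Pi$ onto the full subgraph on the coset. We transport the Bruhat order and the length function of $\CW_\Pi$ to each coset, and denote them by $\le_\Pi$ and $\ell_\Pi$. Thus $\ell_\Pi(z)$ is the number of edges ending at $z$ with label in $\Pi$.

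The entries of the Coxeter matrix of $\CW_\Pi$ lie in $\{1,2,3,4,6,\infty\}$. Hence its finitely generated standard parabolic subgroups are Weyl groups of Kac--Moody groups, and \S\ref{sec:schubert} applies to them. If $\dim\Pi=2$, then $\CW_\Pi$ is dihedral. In a product of dihedral groups and groups of order two, all the numbers $q^w_x$ vanish.

\subsection{The affine Weyl group}\label{sec:affine}
Let $\tW=P^\vee\rtimes W$, where $P^\vee$ is the coweight lattice of $\Phi$. The notions above extend to $\tW$ through right multiplication by its group $\Omega$ of elements of length zero. For coweights, $\mu\le\l$ means that $\l-\mu$ is a sum of simple coroots. Let $\rho$ be the half sum of the positive roots.

The triples representing $[a,\mu,b]$ are the $(ag,g^{-1}\mu,bg)$ with $g\in W$. The Iwahori--Matsumoto formula reads
\[
\ell([a,\mu,b])=\sum_{\a\in\Phi^+}|n_\a|,\qquad n_\a=\<\a,\mu\>+\chi(a\a)+\chi(b\a)-1 .
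\]
The triple is \emph{standard} if all $n_\a\ge0$. In that case the length equals
\begin{equation}\label{length}
L(a,\mu,b)=\ell(a)+\ell(b)+\<2\rho,\mu\>-\ell(w_0).
\end{equation}
A triple is standard if $\mu$ is dominant regular, or if $t^\mu b^{-1}w_0$ is shortest in its coset in $W\backslash\tW$. If $[a,\mu,b]\le[u,\l,v]$ with $\mu$ and $\l$ dominant, then $\mu\le\l$.

\subsection{Demazure product}
For $w,\tau\in\tW$, the set $\{w'\tau':w'\le w,\ \tau'\le\tau\}$ has a largest element $w*\tau$. It has the form $w'\tau$ with $w'\le w$ and $\ell(w'\tau)=\ell(w')+\ell(\tau)$. Moreover, if $\ell(x\tau)=\ell(x)+\ell(\tau)$ and $\ell(y\tau)=\ell(y)+\ell(\tau)$, then
\begin{equation}\label{cancel}
x\le y\iff x\tau\le y\tau .
\end{equation}
See \cite[Sections 2.2 and 2.6]{Sa21}.

\subsection{Quantum Bruhat graph}
This graph, introduced in \cite{BFP99}, has vertex set $W$. For $\a\in\Phi^+$ it has an edge from $a$ to $as_\a$ of weight $0$ if $\ell(as_\a)=\ell(a)+1$, and of weight $\a^\vee$ if $\ell(as_\a)=\ell(a)+1-\<2\rho,\a^\vee\>$. All shortest paths from $a$ to $b$ have the same weight $\wt(a,b)$, and every path from $a$ to $b$ has weight at least $\wt(a,b)$ \cite{Po05}. In particular $\wt$ satisfies the triangle inequality. From the definition,
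\begin{equation}\label{dist}
d(a,b)=\ell(b)-\ell(a)+\<2\rho,\wt(a,b)\>.
\end{equation}
By \cite[Lemma 3.1 and Corollary 3.3]{Sa21}, we have $0\le\wt(a,b)\le\wt(w_0,1)$. Hence subtracting $\wt(a,b)$ from a coweight lowers its depth by at most $2\kappa$. The same holds for subtracting any $\g$ with $0\le\g\le\a^\vee$.

In our notation, the description of covering relations takes the following form.

\begin{theorem}[{\cite[Theorem B]{Sa21}}]\label{cover}
Let $\depth(\l)\ge6$. The elements covered by $[u,\l,v]$ are the $[a,\l-\eta,v]$ for the edges from $a$ to $u$, and the $[u,\l-\eta,b]$ for the edges from $b$ to $v$. Here $\eta$ is the weight of the edge.
\end{theorem}

\section{Reduction to rank three}
In this section $\CW$ is the Weyl group of an arbitrary Kac--Moody group. We establish the following statement.

\begin{theorem}\label{reduction}
Suppose that $x$ passes the lookup test for $w$. Assume that, for every $\Pi$ of dimension three, the Lookup Conjecture holds in $\CW_\Pi$ for all pairs $x'\le_\Pi u'$ of elements of $[x,w]$. Then $X_w$ is rationally smooth at $x$.
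\end{theorem}

For $x\le w$, let $M_\Pi(x)$ be the set of $\le_\Pi$-maximal elements of $\{z: x\le_\Pi z,\ z\le w\}$.

\subsection{Components of fixed loci}
\begin{lemma}\label{components}
Suppose that $q^w_x=0$, and let $\Pi$ be arbitrary.
\begin{enumerate}
\item Every $u\in M_\Pi(x)$ satisfies $\ell_\Pi(u)=|E_w(x)\cap\Pi|$.
\item If $|M_\Pi(x)|\ge2$, then two distinct elements of $M_\Pi(x)$ cover a common element $v\ge_\Pi x$ in the order $\le_\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\le w$, and let $U_z$ be a contractible affine neighbourhood of $z$ as in \S\ref{sec:schubert}. For each $\b\in E_w(z)$, choose a $T$-eigenfunction $f_\b$ on $U_z$ that vanishes at $z$ but not on the curve labelled $\b$. Its weight is a nonzero multiple of $\b$.

Let $Y\subset U_z$ be closed and $T$-stable. If $\dim Y>0$, then $Y$ contains a $T$-stable curve through $z$, by Borel's fixed point theorem applied to the projective variety $(Y\setminus\{z\})/\mathbb G_m$. Consequently the $f_\b$ attached to the curves in $Y$ have $z$ as their only common zero on $Y$. By the graded Nakayama lemma, they define a finite morphism from $Y$ to an affine space. In particular,

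\smallskip
(a) the variety $Y$ contains at least $\dim Y$ stable curves through $z$.
\smallskip

Let $S\subset T$ be the largest subtorus on which the roots in $\Pi$ are trivial. Then $X_w^S$ is the union of the $C_z^S$ for $z\le w$. Each $C_z^S$ is an affine space of dimension $\ell_\Pi(z)$, and is a single orbit of the centralizer of $S$ in $B$. Let $Y_u$ be the closure of $C_u^S$. We claim that

\smallskip
(b) the variety $Y_u$ is the union of the $C_z^S$ with $z\le_\Pi u$.
\smallskip

Indeed, $Y_u$ is a union of such orbits. If it contains $z$, then it contains the curves of all edges ending at $z$ with label in $\Pi$. So it contains every $z\le_\Pi u$. Conversely, let $z\in Y_u$ with $z\ne u$. Then $\ell_\Pi(z)<\dim Y_u$. By (a), some edge $z\to z'$ with label in $\Pi$ has $z'\in Y_u$. Repeating this gives a path from $z$ to $u$, which proves (b).

Thus the irreducible components of $X_w^S$ through $x$ are the $Y_u$ with $u\in M_\Pi(x)$. Consider the finite morphism defined on $U_x$ by all the $f_\b$. The connected group $S$ acts trivially on any finite fibre that it preserves. So $U_x^S$ is the zero set of the $f_\b$ with $\b\notin\Pi$.

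Since $q^w_x=0$, the $f_\b$ form a system of parameters of the Cohen--Macaulay ring $\mathcal O_{X_w,x}$. The quotient by the $f_\b$ with $\b\notin\Pi$ is therefore Cohen--Macaulay of dimension $|E_w(x)\cap\Pi|$. Its spectrum is equidimensional, and it is connected in codimension one by Hartshorne's theorem \cite{Ha62}. In view of (b), these two properties are (1) and (2).
\end{proof}

\subsection{A rigidity lemma}
\begin{lemma}\label{rigid}
Let $u\ne u'$ be elements of $\CW$ that cover $v$, and let $x\le v$. Suppose that $X_u$ and $X_{u'}$ are rationally smooth at $x$. Then $E_u(y)\ne E_{u'}(y)$ for some $y\in[x,v]$ which equals $x$ or covers $x$.
\end{lemma}
\begin{proof}
For $y\in[x,v]$, put
\[
N(y)=e^v_y/e^u_y,\qquad N'(y)=e^v_y/e^{u'}_y .
\]
We have $E_v(y)\subset E_u(y)\cap E_{u'}(y)$ and $q^u_y=q^{u'}_y=0$. By (M1), $N(y)$ and $N'(y)$ are nonzero linear forms.

Let $y\to z$ be an edge in $[x,v]$ with label $\b$. The functions $e^u_y$ and $e^u_z$ have simple poles along $\b$, with opposite residues by (M2). The residues of $e^v_y$ and $e^v_z$ are opposite as well. The same applies to $u'$, and so
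\begin{equation}\label{cong}
N(y)\equiv N(z),\qquad N'(y)\equiv N'(z)\pmod\b .
\end{equation}

Assume that the conclusion fails. Then, by (M1), the ratio $e^u_y/e^{u'}_y$ is a constant for $y=x$ and for every $y\le v$ covering $x$. Comparing residues along the edges from $x$, we see that all these constants have the same value $r$. Hence $N'-rN$ vanishes at all these points.

Any other $z\in[x,v]$ covers at least two elements of $[x,v]$, because Bruhat intervals of length two have four elements. By induction on length and \eqref{cong}, the linear form $N'(z)-rN(z)$ is divisible by two non-proportional roots. So it is zero.

In particular $N'(v)=rN(v)$. But $E_u(v)$ consists of $E_v(v)$ and the label of $v\to u$, so $N(v)$ is a multiple of this label. Likewise $N'(v)$ is a multiple of the label of $v\to u'$. This contradicts $u\ne u'$.
\end{proof}

\subsection{Finishing the proof}
\begin{proposition}\label{unique}
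Suppose that $x$ passes the lookup test for $w$. Assume that the Lookup Conjecture holds in $\CW_\Pi$ for the pairs $x\le_\Pi u$ with $u\in M_\Pi(x)$; this is automatic if $\dim\Pi=2$. Then $M_\Pi(x)$ has exactly one element, and
\[
|E_w(z)\cap\Pi|=|E_w(x)\cap\Pi|\qquad\text{whenever }x\le_\Pi z\le w .
\]
\end{proposition}
\begin{proof}
Write $E^\Pi_u(z)=\{\b\in\Pi: \b>0,\ s_\b z\le_\Pi u\}$. Let $u\in M_\Pi(x)$, and let $y\le_\Pi u$ satisfy $y=x$ or $x\to y$. Then $q^w_y=0$ and $u\in M_\Pi(y)$. Lemma \ref{components}(1) and Deodhar's inequality in $\CW_\Pi$ give
\[
\ell_\Pi(u)=|E_w(y)\cap\Pi|\ge|E^\Pi_u(y)|\ge\ell_\Pi(u).
\]
This has two consequences. First, $E^\Pi_u(y)=E_w(y)\cap\Pi$ does not depend on $u$. Second, $x$ passes the lookup test for $u$ in $\CW_\Pi$. By assumption, we then have $|E_u^\Pi(z)|=\ell_\Pi(u)$ whenever $x\le_\Pi z\le_\Pi u$.

If $|M_\Pi(x)|\ge2$, then the two elements given by Lemma \ref{components}(2) contradict Lemma \ref{rigid} for $\CW_\Pi$. So $M_\Pi(x)=\{u\}$. It follows that every $z$ with $x\le_\Pi z\le w$ satisfies $z\le_\Pi u$ and $E_w(z)\cap\Pi=E^\Pi_u(z)$. This set has $\ell_\Pi(u)$ elements.
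\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $x\to y\to z\le w$, and let $\Pi_0$ be the plane spanned by the two labels. Proposition \ref{unique} gives $|E_w(z)\cap\Pi|=|E_w(x)\cap\Pi|$ for $\Pi=\Pi_0$ and for every three-dimensional $\Pi\supset\Pi_0$. Each root outside $\Pi_0$ lies in exactly one of the latter spaces. Summing, we get $q^w_z=q^w_x=0$.

Thus $y$ passes the lookup test. The hypothesis on $[x,w]$ is inherited by $[y,w]$, so by induction every element of $[x,w]$ passes the test. The Carrell--Peterson criterion now applies.
\end{proof}

\section{Finite Weyl groups of rank three}
\begin{proposition}\label{B3}
The Lookup Conjecture holds in type $B_3=C_3$.
\end{proposition}

We write elements as signed permutations $z=(z_1,z_2,z_3)$ in the letters $1<2<3<\bar3<\bar2<\bar1$, and put $z_{\bar h}=\overline{z_h}$. Acting on the right, $s_1$ and $s_2$ swap adjacent entries, and $s_3$ changes the bar on $z_3$. Let $Z_i(z)=\{z_1,\dots,z_i\}$, and compare sets of equal size entrywise after sorting. By the tableau criterion \cite[Chapters 2 and 8]{BB05}, $z\le w$ if and only if $Z_i(z)\le Z_i(w)$ for $i=1,2,3$.

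Let $\dim\Pi=2$. The intersection of a coset of $\CW_\Pi$ with $[1,w]$ is a lower set in a dihedral group. If it is nonempty and has no largest element, then it consists of all elements with $\ell_\Pi\le m$, for some $m$ less than the maximal length. We then say that the coset is \emph{truncated at height $m$}.

\subsection{Truncated cosets of type $A_2$}
\begin{lemma}\label{A2coset}
Suppose that a coset of type $A_2$ with shortest element $y$ is truncated at height $2$, and let $x\to y$. Then $x$ is also the shortest element of a coset truncated at height $2$.
\end{lemma}
\begin{proof}
The coset consists of all arrangements of three letters $v_1<v_2<v_3$ in one of the sequences of positions $(1,2,3)$, $(1,2,\bar3)$, $(1,3,\bar2)$, $(1,\bar3,\bar2)$. The arrangement $v_1v_2v_3$ is $y$. The arrangements $v_2v_3v_1$ and $v_3v_1v_2$ lie below $w$, and $v_3v_2v_1$ does not.

Each $Z_i$ depends only on the first letter of the arrangement or only on the last, except for $Z_2$ when the last position is $\bar 2$. So the last position is $\bar2$, and $Z_2(w)$ dominates $\{v_2,\bar v_1\}$ and $\{v_3,\bar v_2\}$ but not $\{v_3,\bar v_1\}$. For some letter $c$, the third set therefore has more elements $\ge c$ than each of the first two. This means that $v_2,\bar v_2<c\le v_3,\bar v_1$. Hence $v_2\in\{3,\bar3\}$ and $\{v_3,\bar v_1\}=\{\bar1,\bar2\}$. In particular $y\in\<s_1,s_3\>$.

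Now $Z_2(w)$ contains $\bar1$ and differs from $\{\bar1,\bar2\}$, while $w_1\ge v_3\ge\bar2$. So $w_1=\bar1$, and $ws_1<w$. Suppose that $y_3=\bar3$. If the middle position is $3$, then $v_2v_3v_1$ gives an element with three bars. If it is $\bar3$, then $v_3v_1v_2$ does. In both cases $w$ has three bars, and $ws_3<w$.

It follows that $x=ys$ for some $s\in\{s_1,s_3\}$ with $ws<w$. Right multiplication by $s$ preserves $[1,w]$, and it preserves the direction of every edge not of the form $\{z,zs\}$. Our coset has no edge of that form, so its image is the required coset.
\end{proof}

\subsection{Truncated cosets of type $B_2$}
\begin{lemma}\label{B2coset}
No coset of type $B_2$ is truncated at height $3$. Suppose that one with shortest element $y$ is truncated at height $2$, and let $x\to y$. Then either $q^w_x>0$, or $x$ is the shortest element of a coset truncated at height $2$.
\end{lemma}
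\begin{proof}
The coset consists of all signed arrangements of two unbarred letters $a<b$ in two positions $h<h'$. Let $c$ be the remaining entry. In order of increasing $\ell_\Pi$, the arrangements are
\[
ab;\qquad ba,\ a\bar b;\qquad \bar ba,\ b\bar a;\qquad \bar ab,\ \bar b\bar a;\qquad\bar a\bar b .
\]
Each $Z_i$ depends only on the first letter or only on the unordered pair. So if $\bar ab$ and $\bar b\bar a$ lie below $w$, then so does $\bar a\bar b$. This is the first assertion.

Now let the height be $2$. A coset of a standard parabolic subgroup, on either side, meets $[1,w]$ in an interval or not at all \cite{Ma23}. So $(h,h')\neq(2,3)$ and $(a,b)\ne(2,3)$; that is, $h=a=1$. Since $\bar b1$ and $b\bar1$ lie below $w$, we have $w_1\ge\bar b$ and $Z_3(w)\ge\{b,c,\bar1\}$.

Suppose that $w_1=\bar1$. Then $\bar1b$ can fail the tableau criterion only at $i=2$, with $h'=3$. This gives $\bar b\le w_2<c$, so $\bar b=w_2=\bar3$ and $c=\bar2$. Then $Z_3(w)$ contains $\bar3$ and dominates $\{3,\bar2,\bar1\}$, so $w$ has three bars. But then $\bar b\bar1$ lies below $w$, a contradiction. Hence $w_1\in\{\bar2,\bar3\}$.

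If $h'=2$, then $Z_2(w)\ge\{b,\bar1\}$ forces $w_2=\bar1$. So for either value of $h'$, the arrangement $\bar b\bar1$ can fail only at $i=3$, and $Z_3(w)\not\ge\{\bar b,c,\bar1\}$. In particular $w$ has exactly two bars. If $w_1=\bar3$, then $b=3$ and $Z_3(w)=\{2,\bar3,\bar1\}\ge\{3,c,\bar1\}$. This forces $c=2$ and $Z_3(w)=\{\bar b,c,\bar1\}$, which is excluded. So $w_1=\bar2$ and $Z_3(w)=\{3,\bar2,\bar1\}$, and $c$ is barred. If $h'=3$, then $Z_2(w)\ge\{\bar b,c\}$ again forces $w_2=\bar1$.

We have shown that $w=(\bar2,\bar1,3)$. This element has length $7$, and $z\le w$ if and only if $z_1\ne\bar1$ and $z$ has at most two bars. Since $y_1=1$ and $y$ has one bar, we have $x_1=1$ and $x$ has at most one bar. If $x$ has no bar, then eight of the nine reflections keep it below $w$, and $q^w_x=1$. If $x$ has one bar, then the signed arrangements of its two unbarred entries form a coset truncated at height $2$.
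\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Proposition \ref{B3}]
Suppose that $x$ passes the lookup test, and let $x\to y\to z\le w$. As in the proof of Theorem \ref{reduction}, it is enough to show that $q^w_z=0$.

Assume that $q^w_z>0=q^w_y$. The planes containing the label of $y\to z$ partition the remaining roots. So one of them, say $\Pi$, satisfies $|E_w(z)\cap\Pi|>|E_w(y)\cap\Pi|$. The coset $\CW_\Pi y$ is then truncated at some height $m>\ell_\Pi(y)$. If $m=\ell_\Pi(y)+1$, then $|E_w(y)\cap\Pi|=m+1$, contrary to Lemma \ref{components}(1). So $m\ge\ell_\Pi(y)+2$.

By Lemmas \ref{A2coset} and \ref{B2coset}, $x$ is the shortest element of a coset truncated at height $2$. This contradicts Proposition \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The conjecture holds for all finite Weyl groups of rank three. For reducible ones all $q^w_x$ vanish, type $A_3$ is covered by \cite{De85}, and the remaining case is Proposition \ref{B3}. Theorem \ref{reduction} now gives the conjecture for all finite Weyl groups.

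Let $\CW$ be an untwisted affine Weyl group with null root $\delta$, and let $\dim\Pi=3$. If $\delta\notin\Pi$, then $\CW_\Pi$ is a finite Weyl group of rank three. If $\delta\in\Pi$, then $\CW_\Pi$ is the affine Weyl group of the rank two system $\Phi\cap\Pi$. For simply laced $\Phi$, it has type $\widetilde A_1\times\widetilde A_1$ or $\widetilde A_2$. In the first case all $q_x^w$ vanish, and in the second the conjecture is proved in \cite{BG24}. So Theorem \ref{reduction} applies again.
\end{proof}

\section{Bruhat order via translation}
From now on we work in $\tW$. The \emph{excess} of a triple $(a,\mu,b)$ relative to $w=[u,\l,v]$ is
\[
\g=\l-\mu-\wt(a,u)-\wt(b,v).
\]

\begin{proposition}\label{order}
Let $\depth(\l)\ge2\kappa+6$, and let $(a,\mu,b)$ be any triple. If $[a,\mu,b]\le w$, then $\g\ge0$. The converse holds if the triple is standard.
\end{proposition}

We claim no novelty for this proposition. A criterion of this kind for arbitrary elements is due to Schremmer \cite{Sc24}, and formula \eqref{demazure} below is a case of a theorem of He and Nie \cite{HN21}. We derive the precise form that we need by the method of \cite{Sa21}.

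\begin{lemma}\label{super}
Suppose that $\l$, $\mu$ and all coweights $\mu'$ with $\mu\le\mu'\le\l$ have depth at least $6$. Then $[a,\mu,b]\le w$ if and only if $\g\ge0$.
\end{lemma}
\begin{proof}
Descend from $w$ to $[a,\mu,b]$ along a saturated chain. The dominant translation parts of its members lie between $\mu$ and $\l$, so Theorem \ref{cover} describes every step. Thus $\l-\mu$ is the sum of the weights of a path from $a$ to $u$ and a path from $b$ to $v$. Hence $\g\ge0$.

Conversely, let $\g\ge0$. For a simple root $\a$, the edges between $u$ and $us_\a$ form a cycle of weight $\a^\vee$. Adding such cycles to shortest paths gives two paths of total weight $\l-\mu$. Theorem \ref{cover} turns them into a chain from $w$ down to $[a,\mu,b]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
Choose a dominant $\nu$ of sufficiently large depth, and put $\tau=t^{w_0b\nu}$. Then $[a',\mu',b]\tau=[a',\mu'+\nu,b]$, and the lengths add if $(a',\mu',b)$ is standard. Let $w''=[u,\l-\wt(b,v),b]$. We claim that
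\begin{equation}\label{demazure}
w*\tau=w''\tau .
\end{equation}
All coweights between $\l-\wt(b,v)$ and $\l$ have depth at least $6$. So $w''\le w$ by Lemma \ref{super}. Write $w*\tau=w'\tau$ with $w'\le w$ and additive lengths. Then $w''\le w'$ by \eqref{cancel}. Hence $w'=[a',\mu',b']$ with $\l-\wt(b,v)\le\mu'\le\l$.

Put $g=b'^{-1}b$, so that $w'\tau=[a'g,g^{-1}\mu'+\nu,b]$. By \eqref{length}, additivity of lengths means that
\[
\<2\rho-2g\rho,\mu'\>=\ell(a'g)-\ell(a')+\ell(b'g)-\ell(b').
\]
The left side is at least $12\ell(g)$, since $\rho-g\rho$ is a sum of $\ell(g)$ positive roots. The right side is at most $2\ell(g)$. So $g=1$. Lemma \ref{super}, applied to $w''\le w'\le w$, now gives
\[
\l-\wt(b,v)+\wt(u,a')\le\mu'\le\l-\wt(b,v)-\wt(a',u).
\]
Thus $\wt(u,a')=\wt(a',u)=0$, whence $a'=u$ and $w'=w''$. This proves \eqref{demazure}.

Let $x=[a,\mu,b]$. Since $\nu$ is deep, Lemma \ref{super} shows that $x\tau\le w''\tau$ if and only if $\g\ge0$. If $x\le w$, then $x\tau\le w*\tau=w''\tau$. Conversely, if the triple is standard and $x\tau\le w''\tau$, then $x\le w''\le w$ by \eqref{cancel}.
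\end{proof}

\section{The rationally smooth locus}
Throughout this section $w=[u,\l,v]$ with $\depth(\l)\ge\Xi$. A \emph{$u$-step} from a pair $(a,\g)$ leads to a pair $(as_\a,\g-c_u(a,\a)-m\a^\vee)$ whose second entry is $\ge0$. Here $\a\in\Phi^+$ and $m\in\mathbb Z_{\ge0}$. Call $(a,\g)$ \emph{very good for $u$} if $p_u$ vanishes at $(a,\g)$ and at every pair reached from it by $u$-steps.

\begin{proposition}\label{global}
Let $(a,\mu,b)$ be a standard triple of excess $\g\ge0$. Then $X_w$ is rationally smooth at $[a,\mu,b]$ if and only if $(a,\g)$ is very good for $u$ and $(b,\g)$ is very good for $v$.
\end{proposition}

\subsection{Counting edges}
For $\a\in\Phi^+$ and $m\ge0$, a \emph{left move} and a \emph{right move} replace the triple $(a,\mu,b)$ by
\[
(as_\a,\ \mu+(\chi(a\a)+m)\a^\vee,\ b)\qquad\text{and}\qquad(a,\ \mu+(\chi(b\a)+m)\a^\vee,\ bs_\a)
\]
respectively. They subtract $c_u(a,\a)+m\a^\vee$ and $c_v(b,\a)+m\a^\vee$ from the excess.

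\begin{lemma}\label{count}
Let $(a,\mu,b)$ be standard, and let $x=[a,\mu,b]$. The moves from this triple correspond bijectively to the edges $x\to y$. If the excess $\g$ is $\ge0$, then
\[
q^w_x\le p_u(a,\g)+p_v(b,\g).
\]
Equality holds if every move that keeps the excess $\ge0$ produces a dominant regular coweight.
\end{lemma}
\begin{proof}
The products of $x$ with reflections are the elements $y_{\a,k}=[as_\a,\mu+k\a^\vee,b]$, for $\a\in\Phi^+$ and $k\in\mathbb Z$. The corresponding hyperplane is $\{a\a=-k\}$. The root $a\a$ takes values in $(0,1)-\chi(a\a)$ on the base alcove, and in $(-1,0)+\<\a,\mu\>+\chi(b\a)$ on its image under $x$. We have $y_{\a,k}>x$ exactly when the hyperplane does not separate these alcoves. As $n_\a\ge0$, this happens in the two disjoint ranges
\[
k\ge\chi(a\a)\qquad\text{and}\qquad k':=-\<\a,\mu\>-k\ge\chi(b\a).
\]
The first gives the left moves. The second gives the right moves, because $y_{\a,k}=[a,\mu+k'\a^\vee,bs_\a]$.

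The number $q^w_x$ is the number of edges $x\to y\le w$ minus $\ell(w)-\ell(x)$. By \eqref{length} and \eqref{dist},
\begin{equation}\label{codim}
\ell(w)-\ell(x)=d(a,u)+d(b,v)+\<2\rho,\g\>.
\end{equation}
The remaining assertions now follow from Proposition \ref{order}.
\end{proof}

\begin{lemma}\label{formula}
We have $\wt(a,as_\a)\le\chi(a\a)\a^\vee$ and $0\le c_u(a,\a)\le\a^\vee$. Moreover $p_u(a,0)\ge0$, and
\begin{equation}\label{pformula}
p_u(a,\g)=p_u(a,0)+\#\{(\a,m):\a\text{ not simple},\ 0\ne c_u(a,\a)+m\a^\vee\le\g\}.
\end{equation}
In particular, $p_u(a,\g)$ is nonnegative and weakly increasing in $\g$.
\end{lemma}
\begin{proof}
For the first inequality, apply Lemma \ref{super} to a left move with $m=0$ from a triple with deep coweight. The triangle inequality then gives $c_u(a,\a)\ge0$. The upper bound follows from $c_u(a,\a)+c_u(as_\a,\a)=\a^\vee$.

If $\a$ is simple, then $c_u(a,\a)\in\{0,\a^\vee\}$. So the number of $m$ with $0\ne c_u(a,\a)+m\a^\vee\le\g$ is the coefficient of $\a^\vee$ in $\g$. These numbers add up to $\<\rho,\g\>$, which proves \eqref{pformula}.

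Finally, $\wt(vs_\a,v)=0$ only if $vs_\a<v$. Hence $c_v(v,\a)\ne0$ for all $\a$, and $p_v(v,0)=0$. Lemma \ref{count} for $x=[a,\l-\wt(a,u),v]$ now gives $p_u(a,0)\ge q^w_x\ge0$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Proposition \ref{global}]
Put $x=[a,\mu,b]$. We first show that

\smallskip
(a) every $z\ge x$ has a standard triple obtained from $(a,\mu,b)$ by moves.
\smallskip

By Lemma \ref{count} and induction, it suffices to turn any triple $(a',\mu',b')$ into a standard triple for the same element by moves. Suppose that $n_\a<0$. Then $-\<\a,\mu'\>\ge\chi(a'\a)+\chi(b'\a)$. So one left move and one right move lead to $(a's_\a,s_\a\mu',b's_\a)$, which represents the same element. Every move increases $L$, because $\ell(s_\a)<\<2\rho,\a^\vee\>$. An element has finitely many triples, so the process ends. This proves (a).

Suppose that both pairs are very good. Let $z\in[x,w]$, and let $(a',\mu',b')$ be its triple from (a). The excess $\g'$ of this triple is $\ge0$ by Proposition \ref{order}, and no move increases the excess. Omitting the right moves, we obtain a sequence of $u$-steps from $(a,\g)$ to a pair $(a',\g'')$ with $\g''\ge\g'$. So $p_u(a',\g')=0$ by monotonicity. Likewise $p_v(b',\g')=0$. Lemma \ref{count} gives $q^w_z=0$, and hence $X_w$ is rationally smooth at $x$.

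Conversely, suppose that $u$-steps lead from $(a,\g)$ to $(a',\g')$ with $p_u(a',\g')>0$. The argument for $v$ is symmetric. By Lemma \ref{formula}, there is $\g_0$ with $0\le\g_0\le\g'$ and $p_u(a',\g_0)>0$, such that $\g_0\le\a^\vee$ for some $\a\in\Phi^+$. Put
\[
z=[a',\ \l-\wt(a',u)-\g_0,\ v].
\]
Its coweight has depth at least $\Xi-4\kappa=2\kappa+6$, and $z\le w$. Any move from this triple that keeps the excess $\ge0$ produces a coweight of depth at least $\Xi-6\kappa>0$. So Lemma \ref{count} gives $q^w_z=p_u(a',\g_0)+p_v(v,\g_0)>0$.

It remains to see that $x\le z$. By Lemma \ref{formula}, a $u$-step from $a_1$ to $a_2$ subtracts at least $\wt(a_1,a_2)+\wt(a_2,u)-\wt(a_1,u)$ from the second entry. Summing and using the triangle inequality, we get
\[
\g-\g_0\ge\g-\g'\ge\wt(a,a')+\wt(a',u)-\wt(a,u).
\]
This says that the excess of $(a,\mu,b)$ relative to $z$ is $\ge0$. Proposition \ref{order}, applied to $z$, gives $x\le z$. So $X_w$ is not rationally smooth at $x$.
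\end{proof}

\begin{proof}[Proof of Theorem B]
The triple $(a,\mu+\nu,b)$ is standard, and its excess relative to $[u,\l+\nu,v]$ is again $\g$. So (1) follows from Proposition \ref{global}. In the proof of that proposition, every point that is not rationally smooth was placed below a point $z$ of the form stated in (2) with $q^w_z>0$. This gives (2).
\end{proof}

\section{Lookup in the quantum Bruhat graph}
\subsection{Superregular intervals of type $\widetilde B_2$}
\begin{lemma}\label{affineB2}
Let $\Phi$ be of type $B_2$, and let $n\ge0$. There is $N$ with the following property. If $x\le w=[u,\l,v]$ satisfy $\depth(\l)\ge N$, $\ell(w)-\ell(x)\le n$ and $q^w_x=0$, then $X_w$ is rationally smooth at $x$.
\end{lemma}
\begin{proof}
Let $s$ and $r$ be the reflections in the short and the long simple root, and let $A$ and $B$ be the corresponding coroots. The other reflections are $srs$ and $rsr$, with coroots $A+B$ and $A+2B$. The nontrivial element of $\Omega$ has finite part $rsr$. Multiplying by it on the left or on the right preserves the Bruhat graph, changes the depth by at most one, and multiplies $u$ or $v$ on the left by $rsr$. So we may assume that $u,v\in\{w_0,rsr,srs,rs\}$.

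Let $(a,\mu,b)$ be a standard triple for $x$, of excess $\g$. By \eqref{codim}, $\<2\rho,\g\>\le n$. For large $N$, Lemma \ref{count} is therefore an equality, and $p_u(a,\g)=p_v(b,\g)=0$. By Proposition \ref{global}, it suffices to show that $u$-steps preserve the vanishing of $p_u$.

If $\g\ge A+B$, then the root with coroot $A+B$ contributes to \eqref{pformula}. So $\g$ is a multiple of $A$ or of $B$. For $u=w_0$, all $\wt(a,u)$ vanish and $c_u(a,\a)=\chi(a\a)\a^\vee$. For the other values of $u$, the table lists $\wt(a,u)$, followed by $c_u(a,\a)$ for $\a^\vee=A+B$ and for $\a^\vee=A+2B$.
\[
\begin{array}{c|ccc|ccc|ccc}
a&\multicolumn{3}{c|}{u=rsr}&\multicolumn{3}{c|}{u=srs}&\multicolumn{3}{c}{u=rs}\\ \hline
1&0&A&0&0&0&B&0&A+B&B\\
s&0&0&A&0&0&B&0&0&A+B\\
r&0&A&0&0&B&0&0&A+B&B\\
sr&0&0&A+2B&0&B&A+2B&B&0&A+B\\
rs&0&A+B&A&0&A+B&0&0&A+B&A+B\\
srs&A&B&2B&0&A+B&A+2B&A+B&0&B\\
rsr&0&A+B&A+2B&B&A&A+B&B&A+B&A+B\\
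w_0&A&B&2B&B&A&A+B&A+B&0&B
\end{array}
\]
The values of $c_u$ at simple roots are read off from the weights, and $d(a,u)$ is given by \eqref{dist}. In each case exactly $d(a,u)$ positive roots have $c_u(a,\a)=0$. Thus $p_u(a,0)=0$ for all $a$. By \eqref{pformula}, for $m\ge1$ the set of $a$ with $p_u(a,\g)=0$ is the following Bruhat interval.
\[
\begin{array}{c|cccc}
&u=w_0&u=rsr&u=srs&u=rs\\ \hline
\g=mA&W&[sr,w_0]&[1,srs]&W\\
\g=mB&W&[1,rsr]&[rs,w_0]&[s,rsr]
\end{array}
\]
A $u$-step from a zero $(a,mA)$ of $p_u$ either has $c_u(a,\a)=0$ or replaces $a$ by $as$. A $u$-step from a zero $(a,mB)$ either has $c_u(a,\a)=0$ or replaces $a$ by $ar$. The first table shows that each listed interval is stable under these operations.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem C]
Very good pairs are good, so necessity follows from Proposition \ref{global}. Suppose that both pairs are good, and put $x=[a,\mu,b]$. By Theorem B(1), we may add to $\l$ and $\mu$ a dominant coweight of arbitrarily large depth. This changes neither $\g$ nor $n=\ell(w)-\ell(x)$, and it makes the translation parts of all elements of $[x,w]$ arbitrarily deep.

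Each $y$ with $x\to y\le w$ then has a standard triple obtained from $(a,\mu,b)$ by one move. By Lemma \ref{count} and the monotonicity in Lemma \ref{formula}, $x$ passes the lookup test.

We check the hypothesis of Theorem \ref{reduction}. By the proof of Theorem A, we need only consider those $\Pi$ for which $\CW_\Pi$ is the affine Weyl group of a subsystem $\Psi\subset\Phi$ of type $B_2$. Let $x'\le_\Pi u'$ be elements of $[x,w]$. A chain for $\le_\Pi$ is a chain for $\le$, so $\ell_\Pi(u')-\ell_\Pi(x')\le n$. The element of $\CW_\Pi$ corresponding to $u'$ is the one whose alcove for $\Psi$ contains the alcove of $u'$. This alcove is arbitrarily far from the linear root hyperplanes of $\Psi$, so that element has arbitrarily deep translation part. Lemma \ref{affineB2} therefore gives the Lookup Conjecture for the pair $x'\le_\Pi u'$.

By Theorem \ref{reduction}, $X_w$ is rationally smooth at $x$.
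\end{proof}

\begin{remark}
We have not proved the Lookup Conjecture itself for non-simply laced affine types or for indefinite types. Theorem C tests the superregular values $p_u+p_v$, which may exceed $q^w_x$. By Theorem \ref{reduction}, the remaining affine types reduce to the two groups $\widetilde B_2$ and $\widetilde G_2$.
\end{remark}

\end{document}
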